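\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{(\R^p\setminus 0)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\Gcinf}{\mathcal{G}^\infty_{\mathrm{c}}}
\newcommand{\Cinfc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\Ck}{\mathcal{C}^k}
\newcommand{\Sym}{\widetilde{\mathcal{S}}^m_{\rho,\delta}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\eps}{\varepsilon}
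\newcommand{\Om}{\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\csupp}{cone\,supp}

\begin{document}

\title{\bf Wave Front Sets of Generalized Oscillatory Integrals:\\ a Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Garetto, H\"ormann and Oberguggenberger which bounds the $\G$- and the $\Ginf$-wave front set of an oscillatory integral with phase function and amplitude of Colombeau type. Averaging over an explicit family of changes of variables turns the oscillatory integral into an absolutely convergent integral of Fourier transforms of test functions. The resulting estimate gives the existence of the integral and both wave front set bounds, as well as the mapping properties of generalized Fourier integral operators. No regularizing differential operator, dyadic decomposition or non-stationary phase theorem is used.
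\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A linear partial differential equation with discontinuous coefficients and singular data involves products which need not exist as distributions. Colombeau algebras \cite{Col,GKOS,O} give them a meaning by working with nets of smooth functions whose growth in a parameter $\eps$ is controlled. Microlocal analysis is available in these algebras and in their duals \cite{GH,G06}. For hyperbolic equations one is led to oscillatory integrals
\[
I_\phi(a)(u)=(2\pi)^{-p}\int_{\Om\times\R^p}e^{i\phi(y,\theta)}a(y,\theta)u(y)\,dy\,d\theta
\]
in which both $\phi$ and $a$ depend on $\eps$. Their theory is due to Garetto, H\"ormann and Oberguggenberger \cite{GHO} and was continued in \cite{G08,GO}. Its main result, \cite[Theorem 4.11]{GHO}, bounds the $\G$- and the $\Ginf$-wave front set of $I_\phi(a)$. The aim of this article is a simpler proof of that theorem, with the same hypotheses and conclusions.

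The proof in \cite{GHO} follows the scheme of \cite{H71}, which is also used for inhomogeneous phases in \cite{Z}. A differential operator reproducing $e^{i\phi}$ is constructed and its coefficients are estimated, first without and then with parameters. The resulting mapping theorems give a bound for the singular support. After a refinement, this bound allows one to discard the amplitude away from the critical set, and the remaining part is treated by iterating a second operator. We know of no other proof in the Colombeau setting. For classical phase functions the shortest proof known to us is that of \cite[Theorem 8.1.9]{H}, from which we take the idea of using the $y$- and the $\theta$-gradient together. It splits off the low frequencies, decomposes the rest dyadically, and applies to each rescaled piece the non-stationary phase theorem \cite[Theorem 7.7.1]{H}, itself proved by induction. An adaptation to nets would retain all these steps.

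Our starting point is that none of them is needed. For a suitable $\sigma\in[1/2,1)$ and small $w=(w',w'')$, make the substitution
\[
(y,\theta)\longmapsto\big(y+\lara{\theta}^{-\sigma}w',\ \theta+\lara{\theta}^{-\sigma}|\theta|\,w''\big)
\]
and average over $w$. As a function of $w$ the phase is linear up to a term with bounded derivatives. The $w$-integral is therefore the Fourier transform of a test function, and its decay is the only cancellation we use. The reciprocal of the gradient is never differentiated, so the dependence on $\eps$ can be read off at once. Since the displacement in $\theta$ shrinks with $|\theta|$, the singularity of $\phi$ at $\theta=0$ requires no separate treatment.

Linearizing a phase on small sets is a well-known device. A sliding window of fixed size is combined with Taylor's formula in the study of Fourier integral operators with non-smooth amplitudes \cite{B,CGT}. The angular scale $|\theta|^{-1/2}$ is that of the second dyadic decomposition in \cite{SSS}, and non-stationary phase estimates at variable scales are obtained through a covering lemma in \cite{Gr}. What we add is the substitution above, which lets the window vary with $\theta$ without any covering, and the direct deduction of the theorem from it.

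The article is arranged as follows. Section 1 recalls the definitions and the Fourier criterion for generalized wave front sets. This criterion does not involve phase functions and is quoted in the same way in \cite{GHO}. Section 2 contains the estimate and the construction of $I_\phi(a)$. Section 3, which is not used later, recovers the mapping properties of generalized Fourier integral operators. In Section 4 we prove the main theorem and give an example in which the estimate yields a strictly smaller bound.

\section{Basic notions: Colombeau theory and wave front sets}
The definitions in this section are those of \cite{GHO}. Throughout, $\Om\subseteq\R^n$ is open, $0<\rho\le1$, $0\le\delta<1$ and $\lara{\theta}=(1+|\theta|^2)^{1/2}$. We write $K\Subset\Om$ for a compact subset.

\subsection{Nets and Colombeau algebras}
A net $(r_\eps)_{\eps\in(0,1]}$ of numbers is \emph{moderate} if $r_\eps=O(\eps^{-N})$ for some $N$ as $\eps\to0$, and \emph{negligible} if $r_\eps=O(\eps^q)$ for every $q$. It is of \emph{slow scale} if $|r_\eps|^q=O(\eps^{-1})$ for every $q\ge0$. Each of these classes is closed under sums and products.

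The moderate nets modulo the negligible ones form the ring $\wt{\C}$. A net is \emph{strictly nonzero} if $|r_\eps|\ge1/s_\eps$ for small $\eps$, with $(s_\eps)_\eps$ positive and moderate. This condition characterizes the invertible elements of $\wt{\C}$ \cite[Theorem 1.2.38]{GKOS}. If $(s_\eps)_\eps$ can be taken of slow scale, the net is \emph{slow scale-strictly nonzero} and its class is \emph{slow scale-invertible}.

The algebra $\G(\Om)$ consists of the nets of smooth functions whose seminorms in $\Ck(K)$ are moderate for all $k$ and $K\Subset\Om$, modulo those for which they are negligible. In $\Ginf(\Om)$ the exponent $N$ is required to depend on $K$ only. The subscript c indicates compact support. An element with compact support is always represented by a net supported in a fixed compact set.

\subsection{Generalized symbols and phase functions}
\label{sub_symbols}
The space $\Sym(\Om\times\R^p)$ of \emph{generalized symbols} is built in the same way from nets in $S^m_{\rho,\delta}(\Om\times\R^p)$, using the seminorms
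\begin{equation}
\label{symb}
|a|_{K,k}=\max_{|\alpha|+|\beta|\le k}\ \sup_{K\times\R^p}\lara{\theta}^{-m+\rho|\alpha|-\delta|\beta|}\,|\partial_\theta^\alpha\partial_y^\beta a|.
\end{equation}
A generalized symbol $a$ is \emph{regular} if for each $K$ there is one $N$ such that $|a_\eps|_{K,k}=O(\eps^{-N})$ for all $k$. A point lies outside the closed conic set $\csupp a$ if it has a conic neighborhood over which all the suprema in \eqref{symb}, formed with $a_\eps$, are negligible.

A \emph{phase function} is a real smooth function on $\Om\times\Rp$ which is positively homogeneous of degree $1$ in $\theta$ and has no critical point. Put
\[
[\phi]_{K,k}=\max_{|\alpha|+|\beta|\le k}\ \sup_{K\times\Rp}|\theta|^{|\alpha|-1}|\partial_\theta^\alpha\partial_y^\beta\phi|,
\qquad
e_K(\phi)=\inf_{y\in K,\,|\theta|=1}|\nabla_{y,\theta}\phi|.
\]
A \emph{generalized phase function} $\phi\in\wt{\Phi}(\Om\times\R^p)$ is given by a net of phase functions such that every $[\phi_\eps]_{K,k}$ is moderate and every $e_K(\phi_\eps)$ is strictly nonzero. Two nets are identified when all the seminorms of their difference are negligible. We call $\phi$ of \emph{slow scale} if every $[\phi_\eps]_{K,k}$ is of slow scale and every $e_K(\phi_\eps)$ is slow scale-strictly nonzero. None of the conditions in this subsection is affected by a change of representative.

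\subsection{Basic functionals and their wave front sets}
A functional $T:\Gc(\Om)\to\wt{\C}$ is \emph{basic} if $Tu=[(T_\eps u_\eps)_\eps]$, where the $T_\eps$ are distributions and for each $K\Subset\Om$ there are $k$ and $N$ such that, for small $\eps$,
\[
|T_\eps u|\le\eps^{-N}\|u\|_{\Ck}\qquad(u\in\Cinfc(\Om),\ \supp u\subseteq K).
\]
We then say that $(T_\eps)_\eps$ \emph{defines} $T$. Basic functionals belong to the topological dual $\mathcal{L}(\Gc(\Om),\wt{\C})$.

The sets $\WF_\G T$ and $\WF_{\Ginf}T$ in $T^*(\Om)\setminus0$ record where $T$ fails microlocally to belong to $\G(\Om)$ and $\Ginf(\Om)$. They are defined in \cite{G06} by means of pseudodifferential operators, and characterized there by the Fourier transform. We need only the following half of that characterization; see also \cite[Subsection 1.5]{GHO}.

\begin{theorem}[{\cite[Proposition 1.6, Remark 1.7, Theorem 3.13]{G06}}]
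\label{criterion}
Let $T$ be basic, let $\varphi\in\Cinfc(\Om)$ equal $1$ near $x_0$, and let $\Gamma$ be a conic neighborhood of $\xi_0\ne0$. Let $(S_\eps)_\eps$ be a net which defines $\varphi T$ and is supported in a fixed compact set. If for every $l\ge0$ there is an $N$ with
\[
\sup_{\xi\in\Gamma}\lara{\xi}^l\,|\widehat{S_\eps}(\xi)|=O(\eps^{-N}),
\]
then $(x_0,\xi_0)\notin\WF_\G T$. If $N$ can be chosen independent of $l$, then $(x_0,\xi_0)\notin\WF_{\Ginf}T$.
\end{theorem}

\section{Generalized oscillatory integrals: estimate and definition}
Set $\sigma=\max\{1/2,\,\delta,\,1-\rho\}$, so that $1/2\le\sigma<1$. For smooth functions $b$ on $\Om\times\Rp$ we use the norms
\[
\|b\|_{m,k}=\max_{|\alpha|+|\beta|\le k}\ \sup\ \lara{\theta}^{-m-\sigma(|\alpha|+|\beta|)}\,|\theta|^{|\alpha|}\,|\partial_\theta^\alpha\partial_y^\beta b|.
\]
If $a\in S^m_{\rho,\delta}$ and $u\in\Cinfc(\Om)$ is supported in $K$, the Leibniz rule gives
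\begin{equation}
\label{leibniz}
\|bb'\|_{m+m',k}\le C\|b\|_{m,k}\|b'\|_{m',k},
\qquad
\|au\|_{m,k}\le C|a|_{K,k}\|u\|_{\Ck}.
\end{equation}
The norms $\|\cdot\|_{0,k}$ are finite on smooth functions which are homogeneous of degree $0$ in $\theta$ and compactly supported in $y$. Fix $\chi\in\Cinfc(\R^p)$ equal to $1$ near $0$, and note that $\|\chi(t\theta)\|_{0,k}$ is bounded uniformly in $t>0$.

The integrals to be estimated are
\begin{equation}
\label{osc}
J(\phi,b,\xi)=\lim_{t\to0+}(2\pi)^{-p}\int e^{i(\phi(y,\theta)-y\xi)}\,b(y,\theta)\,\chi(t\theta)\,dy\,d\theta,
\end{equation}
and their oscillation is measured by
\[
D_\phi(y,\theta,\xi)=|\nabla_y\phi(y,\theta)-\xi|+|\theta|\,|\nabla_\theta\phi(y,\theta)|.
\]

\begin{lemma}
\label{main_lemma}
Let $K$ be a compact subset of the interior of $K'\Subset\Om$. Let $m\in\R$, $l\ge0$, and let $k$ be an integer with $(1-\sigma)k\ge|m|+l+p+1$. Let $\phi$ and $b$ be smooth on $\Om\times\Rp$, with $\phi$ real, $\|b\|_{m,k}<\infty$ and $b=0$ for $y\notin K$. Suppose that $\xi\in\R^n$ and $M\ge\max\{1,[\phi]_{K',k}\}$ satisfy
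\begin{equation}
\label{lower}
|\xi|+|\theta|\le M\,D_\phi(y,\theta,\xi)\qquad\text{whenever }b(y,\theta)\ne0.
\end{equation}
Then the limit \eqref{osc} exists and
\begin{equation}
\label{estimate}
|J(\phi,b,\xi)|\le C\,M^{2k}\,\|b\|_{m,k}\,\lara{\xi}^{-l},
\end{equation}
where $C$ is independent of $\phi$, $b$, $\xi$ and $M$. The truncated integrals in \eqref{osc} obey the same bound, uniformly in $t$.
\end{lemma}

\begin{proof}
Choose $r\in(0,1/2]$ so that $K'$ contains the $2r$-neighborhood of $K$. Let $B$ be the ball $|w|<r$ in $\R^n\times\R^p$, and let $g\in\Cinfc(B)$ have integral $1$. Write
\[
z=(y,\theta),\qquad\psi(z)=\phi(y,\theta)-y\xi,\qquad h=\lara{\theta}^{-\sigma},\qquad\lambda(\theta)=h|\theta|,
\]
and for $w=(w',w'')\in B$ put
\[
z_w=(y_w,\theta_w)=\big(y+hw',\ \theta+\lambda(\theta)w''\big).
\]
We first assume that $b$ vanishes for large $|\theta|$. Then $e^{i\psi}b$, extended by zero for $y\notin\Om$, is integrable.

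\smallskip
\emph{Averaging.} The derivative of $s\mapsto s\lara{s}^{-\sigma}$ lies in $(0,1]$, so $\lambda$ is $1$-Lipschitz. Thus $\theta\mapsto\theta_w$ is the identity plus a contraction, hence a bijection of $\R^p$, and it fixes $0$. It follows that $z\mapsto z_w$ is a diffeomorphism of $\R^n\times\Rp$, with Jacobian $1+w''\cdot\nabla\lambda(\theta)\ge1/2$. We make this substitution, multiply by $g(w)$ and integrate in $w$. By Fubini's theorem,
\begin{equation}
\label{average}
\int e^{i\psi}b\,dz=\int E(z)\,dz,\qquad E(z)=\int_Be^{if(w)}v(w)\,dw,
\end{equation}
where, for fixed $z$,
\[
f(w)=\psi(z_w),\qquad v(w)=b(z_w)\,\big(1+w''\cdot\nabla\lambda(\theta)\big)\,g(w).
\]

\emph{The inner integral.} Fix $z$. We may suppose that $v(w_*)\ne0$ for some $w_*\in B$, since otherwise $E(z)=0$. Then for all $w\in B$ we have $y_w\in K'$ (in particular $y\in K'$) and
\begin{equation}
\label{comparable}
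\tfrac12|\theta|\le|\theta_w|\le\tfrac32|\theta|.
\end{equation}
The map $w\mapsto z_w$ is affine, and under it $\partial_{w'}$ and $\partial_{w''}$ become $h\partial_y$ and $h|\theta|\partial_\theta$. Hence
\[
\|v\|_{\Ck}\le C\|b\|_{m,k}\lara{\theta}^m,
\qquad
\sup_B|\partial^\gamma f|\le CMh^{|\gamma|}|\theta|\le CM\quad(2\le|\gamma|\le k).
\]
The second bound holds because $y_w\xi$ is affine in $w$ and $\sigma\ge1/2$.

Put $\zeta=\nabla f(w_*)$. Since $k\ge2$, the mean value theorem gives $|\nabla f-\zeta|\le CM$ on $B$. All derivatives of the real function $f(w)-\zeta w$ of orders $1,\dots,k$ are therefore at most $CM$, and $e^{i(f-\zeta w)}v\in\Cinfc(B)$ has $\Ck$-norm at most $CM^k\|v\|_{\Ck}$. As $E(z)$ is the Fourier transform of this test function at $-\zeta$,
\begin{equation}
\label{inner}
|E(z)|\le CM^k\,\|b\|_{m,k}\,\lara{\theta}^m\,(1+|\zeta|)^{-k}.
\end{equation}

\emph{The outer integral.} We have $\zeta=h\,\big(\nabla_y\phi(z_{w_*})-\xi,\ |\theta|\nabla_\theta\phi(z_{w_*})\big)$ and $b(z_{w_*})\ne0$. So \eqref{lower} at $z_{w_*}$ and \eqref{comparable} give $|\zeta|\ge h(|\xi|+|\theta|)/(5M)$, whence
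\[
1+|\zeta|\ \ge\ \frac{h\,(1+|\xi|+|\theta|)}{5M}\ \ge\ \frac{(1+|\xi|+|\theta|)^{1-\sigma}}{5M}.
\]
By \eqref{inner} and the choice of $k$,
\begin{equation}
\label{majorant}
|E(z)|\le CM^{2k}\,\|b\|_{m,k}\,\lara{\xi}^{-l}\lara{\theta}^{-p-1}.
\end{equation}
Integration over $K'\times\R^p$ proves \eqref{estimate}.

For general $b$, apply this to $\chi(t\theta)b$. By \eqref{leibniz} the bound \eqref{majorant} is uniform in $t$, and for fixed $z$ the inner integral does not depend on $t$ once $t$ is small. Dominated convergence in \eqref{average} completes the proof.
\end{proof}

The case $\xi=0$, $l=0$ of the lemma provides the generalized oscillatory integral.

\begin{proposition}
\label{prop_def}
For $\phi\in\wt{\Phi}(\Om\times\R^p)$ and $a\in\Sym(\Om\times\R^p)$, the net $T_\eps u=J(\phi_\eps,a_\eps u,0)$ defines a basic functional $I_\phi(a)$ which is independent of the representatives of $\phi$ and $a$.
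\end{proposition}

\begin{proof}
Take $K$, $K'$ as in the lemma and $(1-\sigma)k\ge|m|+p+2$. By homogeneity, $D_{\phi_\eps}(y,\theta,0)\ge e_K(\phi_\eps)|\theta|$ for $y\in K$. The lemma therefore applies with the moderate net $M_\eps=1+[\phi_\eps]_{K',k}+e_K(\phi_\eps)^{-1}$ and gives
\begin{equation}
\label{zero}
|J(\phi_\eps,b,0)|\le CM_\eps^{2k}\|b\|_{m,k}\qquad\text{if $b=0$ for $y\notin K$}.
\end{equation}
By \eqref{leibniz}, $(T_\eps)_\eps$ defines a basic functional, which is unaffected by a negligible change of $a_\eps$.

Let $(\phi_\eps+\nu_\eps)_\eps$ be another representative of $\phi$. For small $\eps$, all the functions $\phi_\eps+s\nu_\eps$ with $0\le s\le1$ satisfy the hypotheses of the lemma with $\xi=0$ and $M=2M_\eps$. Inserting
\[
e^{i(\phi_\eps+\nu_\eps)}-e^{i\phi_\eps}=i\nu_\eps\int_0^1e^{i(\phi_\eps+s\nu_\eps)}\,ds
\]
in the truncated integrals, we see that $T_\eps u_\eps$ changes by at most $CM_\eps^{2k}\|\nu_\eps a_\eps u_\eps\|_{m+1,k}$. This is negligible.
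\end{proof}

For each $\eps$, $T_\eps u$ is the classical oscillatory integral of \cite[Section 1.2]{H71}. Hence $I_\phi(a)$ is the functional of \cite[Definition 2.7]{GHO}.

\section{Generalized Fourier integral operators}
Let the phase function and the symbol depend also on $x$ in an open set $\Om'\subseteq\R^{n'}$. The set $\wt{\Phi}(\Om';\Om\times\R^p)$ and its slow scale elements are defined as in Subsection \ref{sub_symbols}, with $(x,y)$ in place of $y$, except that the gradient is still taken in $(y,\theta)$ only. Put
\[
A_\eps u(x)=J\big(\phi_\eps(x,\cdot,\cdot),\,a_\eps(x,\cdot,\cdot)u,\,0\big),\qquad Au=[(A_\eps u_\eps)_\eps].
\]
The same lemma gives \cite[Theorems 3.5 and 3.10]{GHO}. Continuity refers to the sharp topologies described in \cite[Subsection 1.2]{GHO}.

\begin{theorem}
Let $\phi\in\wt{\Phi}(\Om';\Om\times\R^p)$ and $a\in\Sym(\Om'\times\Om\times\R^p)$. Then $A:\Gc(\Om)\to\G(\Om')$ is well defined and continuous. If $\phi$ is of slow scale and $a$ is regular, so is $A:\Gcinf(\Om)\to\Ginf(\Om')$.
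\end{theorem}

\begin{proof}
The function $e^{-i\phi_\eps}\partial_x^\gamma(e^{i\phi_\eps}a_\eps)$ is a linear combination of products $\partial_x^{\gamma_0}a_\eps\,\partial_x^{\gamma_1}\phi_\eps\cdots\partial_x^{\gamma_j}\phi_\eps$ with $|\gamma_0|+j\le|\gamma|$. It thus has order $m+|\gamma|$. For $L\Subset\Om'$ and $\supp u\subseteq K$, the estimates \eqref{zero} and \eqref{leibniz} for this order give
\begin{equation}
\label{fio}
\sup_L|\partial^\gamma A_\eps u|\le CM_\eps^{2k+|\gamma|}\,|a_\eps|_{L\times K,\,k+|\gamma|}\,\|u\|_{\Ck},
\end{equation}
where $k$ depends on $\gamma$ and $M_\eps=1+[\phi_\eps]_{L\times K',\,k+|\gamma|}+e_{L\times K}(\phi_\eps)^{-1}$. More precisely, this holds for the truncated integrals uniformly in $t$. By the Arzel\`a--Ascoli theorem their limit is smooth and obeys the same bounds.

The factor in front of $\|u\|_{\Ck}$ is $O(\eps^{-N})$ for some $N$. In the second case $N$ does not depend on $\gamma$. These are the required moderateness and continuity estimates. Finally, the proof of Proposition \ref{prop_def} is uniform for $x\in L$. A change of representatives therefore alters $A_\eps u_\eps$ by a moderate net whose supremum on each compact set is negligible, and such a net is zero in $\G(\Om')$ \cite[Theorem 1.2.3]{GKOS}.
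\end{proof}

If $\phi$ is of slow scale and $a$ is regular of order $-\infty$ (with $N$ independent of $m$ as well), the differentiated integrals converge absolutely. Then $\sup|u|$ can replace $\|u\|_{\Ck}$ in \eqref{fio}, and $A$ is continuous from $\Gc(\Om)$ to $\Ginf(\Om')$.

\section{The wave front sets of the functional $I_\phi(a)$}
The critical set of a classical phase function has two generalized counterparts, one for each scale \cite[Definitions 4.1 and 4.4]{GHO}.

\begin{definition}
Let $\phi\in\wt{\Phi}(\Om\times\R^p)$. A point of $\Om\times\Rp$ lies outside $C_\phi$ if the infimum of $|\nabla_\theta\phi_\eps|$ over some conic neighborhood of the point is strictly nonzero. It lies outside $C^\ssc_\phi$ if some such infimum is slow scale-strictly nonzero.
\end{definition}

Both sets are closed and conic. Let $\Sigma\subseteq\Om\times\Rp$ be conic and $(x_0,\xi_0)\in T^*(\Om)\setminus0$. A \emph{triple for $(x_0,\xi_0,\Sigma)$} consists of a relatively compact open neighborhood $U$ of $x_0$, an open conic neighborhood $\Gamma\subseteq\R^n\setminus0$ of $\xi_0$, and an open conic set $V\supseteq\Sigma$ which meets $U\times\Rp$. It determines the generalized number
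\[
d(U,\Gamma,V)=\biggl[\biggl(\ \inf_{\substack{y\in U,\ \xi\in\Gamma\\ (y,\theta)\in V}}\frac{|\xi-\nabla_y\phi_\eps(y,\theta)|}{|\xi|+|\theta|}\biggr)_\eps\biggr].
\]
We can now state and prove \cite[Theorem 4.11]{GHO}.

\begin{theorem}
\label{main_theorem}
Let $\phi\in\wt{\Phi}(\Om\times\R^p)$ and $a\in\Sym(\Om\times\R^p)$.
\begin{itemize}
\item[(i)] Let $W_{\phi,a}$ be the set of $(x_0,\xi_0)$ such that no triple for $(x_0,\xi_0,\,\csupp a\cap C_\phi)$ makes $d(U,\Gamma,V)$ invertible. Then
\[
\WF_\G I_\phi(a)\subseteq W_{\phi,a}.
\]
\item[(ii)] Let $W^\ssc_{\phi,a}$ be the set of $(x_0,\xi_0)$ such that no triple for $(x_0,\xi_0,\,\csupp a\cap C^\ssc_\phi)$ makes $d(U,\Gamma,V)$ slow scale-invertible. If $\phi$ is of slow scale and $a$ is regular, then
\[
\WF_{\Ginf}I_\phi(a)\subseteq W^\ssc_{\phi,a}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Let $(x_0,\xi_0)\notin W_{\phi,a}$ and take a triple with $d(U,\Gamma,V)$ invertible. Let $\varphi\in\Cinfc(U)$ equal $1$ near $x_0$, put $K=\supp\varphi$, and let $K'\Subset\Om$ be a neighborhood of $K$.

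We first remove a negligible part of the amplitude. The open conic set $V\cup(C_\phi)^{\mathrm{c}}$ contains every point of $\csupp a$ with $\theta\ne0$. Choose $\kappa\in\Cinfc(\Om\times S^{p-1})$ supported in this set and equal to $1$ near the compact set $\csupp a\cap(K\times S^{p-1})$. Extend $\kappa$ homogeneously of degree $0$ and put $b_\eps=\varphi\kappa a_\eps$. By compactness, the support of $\varphi(1-\kappa)$ is covered by finitely many open conic sets on which $a_\eps$ is negligible. Thus $\|\varphi a_\eps-b_\eps\|_{m,k}$ is negligible for every $k$. By \eqref{zero} and \eqref{leibniz}, the functional $\varphi I_\phi(a)$ is defined by the net $S_\eps u=J(\phi_\eps,b_\eps u,0)$. This net is supported in $K$, and
\[
\widehat{S_\eps}(\xi)=J(\phi_\eps,b_\eps,\xi).
\]

Next we check \eqref{lower}. Again by compactness, the support of $\varphi\kappa$ is covered by $V$ and finitely many open conic sets on which the infimum of $|\nabla_\theta\phi_\eps|$ is strictly nonzero. Hence there is a moderate net $\mu_\eps\ge1$ such that, for small $\eps$, all $(y,\theta)\in\supp(\varphi\kappa)$ and all $\xi\in\Gamma$, we have $|\nabla_y\phi_\eps|\le\mu_\eps|\theta|$ and at least one of
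\[
|\xi|+|\theta|\le\mu_\eps|\xi-\nabla_y\phi_\eps|,\qquad\qquad 1\le\mu_\eps|\nabla_\theta\phi_\eps|.
\]
Either inequality implies $|\xi|+|\theta|\le2\mu_\eps^2D_{\phi_\eps}(y,\theta,\xi)$. This is clear for the first, and the second gives
\[
|\xi|+|\theta|\le|\xi-\nabla_y\phi_\eps|+2\mu_\eps|\theta|\le|\xi-\nabla_y\phi_\eps|+2\mu_\eps^2|\theta|\,|\nabla_\theta\phi_\eps|.
\]

Given $l\ge0$, choose $k$ as in Lemma \ref{main_lemma} and apply the lemma with $M=2\mu_\eps^2+[\phi_\eps]_{K',k}$. For small $\eps$ we obtain
\begin{equation}
\label{final}
\sup_{\xi\in\Gamma}\lara{\xi}^l\,|\widehat{S_\eps}(\xi)|\le C\,\big(2\mu_\eps^2+[\phi_\eps]_{K',k}\big)^{2k}\,|a_\eps|_{K,k}.
\end{equation}
The right-hand side is moderate, so $(x_0,\xi_0)\notin\WF_\G I_\phi(a)$ by Theorem \ref{criterion}.

$(ii)$ For $(x_0,\xi_0)\notin W^\ssc_{\phi,a}$, the same argument with $C^\ssc_\phi$ in place of $C_\phi$ gives \eqref{final} with $\mu_\eps$ and $[\phi_\eps]_{K',k}$ of slow scale. The $2k$-th power in \eqref{final} is then $O(\eps^{-1})$ for every $k$. Since $a$ is regular, $|a_\eps|_{K,k}=O(\eps^{-N})$ with $N$ independent of $k$. So \eqref{final} is $O(\eps^{-N-1})$ for all $l$, and Theorem \ref{criterion} gives $(x_0,\xi_0)\notin\WF_{\Ginf}I_\phi(a)$.
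\end{proof}

In the definition of $W_{\phi,a}$, the quantities $\nabla_\theta\phi_\eps$ and $\xi-\nabla_y\phi_\eps$ may be small for different values of $\eps$. Condition \eqref{lower} fails only when they are small for the same $\eps$, so the lemma can give more than the theorem.

\begin{example}
Let $(c_\eps)_\eps$ be a bounded real net and put $\omega(c)=(1,-c,-1)$. On $\R^3\times\R$ take $\phi_\eps(y,\theta)=\theta\,\omega(c_\eps)\cdot y$ and $a=1$. This gives the transport kernel of \cite[Example 4.12]{GHO}; see \cite{GO} for a further study of such equations. Here
\[
D_{\phi_\eps}(y,\theta,\xi)=|\theta\,\omega(c_\eps)-\xi|+|\theta|\,|\omega(c_\eps)\cdot y|.
\]
Let $\Lambda$ be the set of all $(y,\theta\,\omega(c))$ with $\theta\ne0$ and $\omega(c)\cdot y=0$, where $c$ is an accumulation point of $c_\eps$ as $\eps\to0$.

If $(x_0,\xi_0)\notin\Lambda$, then \eqref{lower} holds with a constant $M$ for small $\eps$, all $\theta\neq0$, and $(y,\xi)$ in a conic neighborhood of $(x_0,\xi_0)$. Otherwise, normalizing $|\xi|+|\theta|=1$ and passing to a limit along a sequence $\eps\to0$, we would find a nonnegative multiple $\xi$ of $\xi_0$ with $\xi=\theta\,\omega(c)$ and $\theta\,\omega(c)\cdot x_0=0$. The normalization forces $\theta\ne0$, so $(x_0,\xi_0)\in\Lambda$. By Lemma \ref{main_lemma} and Theorem \ref{criterion}, both wave front sets of $I_\phi(1)$ are therefore contained in $\Lambda$.

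Suppose now that $c_\eps$ takes just the values $0$ and $1$, each for arbitrarily small $\eps$. Then $C_\phi$ consists of the points over the two planes $\omega(0)\cdot y=0$ and $\omega(1)\cdot y=0$. Over each of these planes, $W_{\phi,1}$ contains all nonzero multiples of both $\omega(0)$ and $\omega(1)$, because the infimum defining $d(U,\Gamma,V)$ vanishes for arbitrarily small $\eps$. Thus $\Lambda\subseteq W_{\phi,1}$, and the point $((0,1,0),\omega(1))$ shows that the inclusion is strict.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} A.~Boulkhemair. Estimations $L^2$ pr\'ecis\'ees pour des int\'egrales oscillantes. \emph{Comm. Partial Differential Equations}, 22:165--184, 1997.

\bibitem{Col} J.~F. Colombeau. \emph{Elementary Introduction to New Generalized Functions}. North-Holland, Amsterdam, 1985.

\bibitem{CGT} F.~Concetti, G.~Garello, and J.~Toft. Trace ideals for Fourier integral operators with non-smooth symbols II. arXiv:0710.3834.

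\bibitem{G06} C.~Garetto. Microlocal analysis in the dual of a Colombeau algebra: generalized wave front sets and noncharacteristic regularity. \emph{New York J. Math.}, 12:275--318, 2006. arXiv:math/0511297. Statement numbers as quoted in \cite{GHO}.

\bibitem{G08} C.~Garetto. Generalized Fourier integral operators on spaces of Colombeau type. arXiv:0803.0284.

\bibitem{GH} C.~Garetto and G.~H\"ormann. Microlocal analysis of generalized functions: pseudodifferential techniques and propagation of singularities. \emph{Proc. Edinb. Math. Soc.}, 48:603--629, 2005.

\bibitem{GHO} C.~Garetto, G.~H\"ormann, and M.~Oberguggenberger. Generalized oscillatory integrals and Fourier integral operators. \emph{Proc. Edinb. Math. Soc.}, 52:351--386, 2009. Statement numbers refer to arXiv:math/0607706.

\bibitem{GO} C.~Garetto and M.~Oberguggenberger. Generalised Fourier integral operator methods for hyperbolic equations with singularities. arXiv:1104.3035.

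\bibitem{Gr} P.~T. Gressman. Scalar oscillatory integrals in smooth spaces of homogeneous type. arXiv:1205.5774.

\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, and R.~Steinbauer. \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}. Kluwer, Dordrecht, 2001.

\bibitem{H71} L.~H\"ormander. Fourier integral operators I. \emph{Acta Math.}, 127:79--183, 1971.

\bibitem{H} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, Berlin, second edition, 1990.

\bibitem{O} M.~Oberguggenberger. \emph{Multiplication of Distributions and Applications to Partial Differential Equations}. Longman, Harlow, 1992.

\bibitem{SSS} A.~Seeger, C.~D. Sogge, and E.~M. Stein. Regularity properties of Fourier integral operators. \emph{Ann. of Math.}, 134:231--251, 1991.

\bibitem{Z} J.~Zahn. The wave front set of oscillatory integrals with inhomogeneous phase function. arXiv:1101.1861.

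\end{thebibliography}

\end{document}
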